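# Likely intersections of iterated subvarieties of projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an endomorphism of $\mathbb P^k_{\mathbb C}$ of degree $d\ge2$, and let $V$ be a subvariety with Zariski dense orbit. We prove that the iterates $f^n(V)$ cut out a Zariski dense subset of every subvariety $W$ with $\dim V+\dim W\ge k$, provided $W$ lies in no totally invariant hypersurface and avoids the totally invariant subvarieties of higher codimension. For maps without totally invariant subvarieties, this completely answers the weak form of a question of Saleh and Yap. In complementary dimensions we also find the asymptotic number of transverse intersections. As an application, we prove a function field case of the conjecture that finitely ramified preimage towers come only from postcritically finite maps.

## 1. Introduction

Two subvarieties whose dimensions add up to at least that of the ambient space are expected to meet. When one of them is moved by a dynamical system, one expects new intersection points to keep appearing. A recent result of this kind is the following [SY, Theorem 1.7].

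**Theorem (Saleh–Yap).** *Let $\varphi=(g,h)$ act on $\mathbb P^1\times\mathbb P^1$, where $g$ and $h$ are complex polynomials of degree at least $2$, not both conjugate to power or Chebyshev maps. Let $C$ be an ample irreducible curve which is not preperiodic under any $(g^a,h^b)$, and let $C'$ be an irreducible curve which is not totally invariant. Then $\bigcup_{n\in S}\varphi^n(C)\cap C'$ is Zariski dense in $C'$ for every infinite set $S\subseteq\mathbb N$.*

This is a geometric counterpart of Silverman's theorem on integral points in orbits [Si]. Its proof uses Böttcher coordinates and is specific to products of polynomials. A related theorem of Baldi and Urbanik is discussed in [SY], and likely intersections in Shimura varieties are studied in [ES]. Saleh and Yap ask what happens in general [SY, Questions 1.9 and 1.10].

**Question.** *Let $f$ be an endomorphism of a variety $X$, and let $V,W$ be subvarieties with $\dim V+\dim W\ge\dim X$. When is $\bigcup_{n\in S}f^n(V)\cap W$ Zariski dense in $W$, either for a given infinite set $S$ or, in the weak form, for $S=\mathbb N$?*

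We study this question for an endomorphism $f$ of $X=\mathbb P^k_{\mathbb C}$ of algebraic degree $d\ge2$. Subvarieties are closed and irreducible. A proper subvariety is *exceptional* if it is totally invariant under an iterate of $f$. There are finitely many of these, and there are none for $f$ in a dense Zariski open set of maps; see [DS] or [G2, §4]. We call a closed set *admissible* if none of its components lies in an exceptional subvariety and it is disjoint from every exceptional subvariety of codimension at least $2$.

**Theorem A.** *Let $V$ be a subvariety such that $\bigcup_n f^n(V)$ is Zariski dense in $\mathbb P^k$, and let $W$ be an admissible subvariety with $\dim V+\dim W\ge k$. Then $\bigcup_{n\in S}f^n(V)\cap W$ is Zariski dense in $W$ for every set $S\subseteq\mathbb N$ of positive upper Banach density.*

If $f$ has no exceptional subvariety, every $W$ is admissible. For such a map the weak form of the question is therefore settled: density holds for all $W$ in the allowed range exactly when $V$ has dense orbit. For a polynomial map whose only exceptional subvariety is the hyperplane at infinity, the theorem applies to every $W$ meeting $\mathbb C^k$. We know of no earlier result in the literature that treats all codimensions.

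Some condition on $W$ is needed. For $f=[x^d:y^d:z^d]$, the line $V=\{y=2x\}$ has dense orbit, but its iterates meet $W=\{y=3x\}$ only at the exceptional point $[0:0:1]$. We do not decide what happens for general $W$ meeting exceptional subvarieties of codimension at least $2$, nor for sets $S$ of density zero.

Theorem A follows from a counting result. A sequence $a_n$ *converges in density* to $a$ if $\{n:|a_n-a|>\epsilon\}$ has Banach density zero for each $\epsilon>0$. For $W$ reduced of pure codimension $q$, let $\theta_j(W)\,d^{qj}\deg W$ be the total degree of the components of multiplicity one in the cycle $f^{j*}[W]$. The numbers $\theta_j(W)$ decrease to a limit $\theta(W)\in[0,1]$. If $W$ is irreducible and lies in no forward image of the critical locus, then $\theta(W)=1$.

**Theorem B.** *Let $V$ be a subvariety with dense orbit and $W$ an admissible subvariety, where $\dim V=\operatorname{codim}W=q$ and $1\le q\le k-1$. Fix nonempty Zariski open sets $U\subseteq V$ and $U'\subseteq W$. Let $N_n$ be the number of isolated points of $V\cap f^{-n}(W)$ lying in $U\cap f^{-n}(U')$, counted with their multiplicity in $V\cdot f^{n*}[W]$. Let $N_n^{\rm tr}$ be the number of these points at which $f^n|_V$ is transverse to $W$. Then, in density,*
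$$d^{-qn}N_n\to\deg V\deg W,\qquad d^{-qn}N_n^{\rm tr}\to\theta(W)\deg V\deg W.$$

Transversality has a consequence for ramification. Bridy et al. conjecture that the iterated preimages of a point generate an infinitely ramified extension whenever the map is not postcritically finite and the backward orbit is infinite [B+, Conjecture 4]. They prove this for $\mathbb P^1$ over number fields. We obtain the case of constant maps over complex function fields, for admissible points, in every dimension.

**Theorem C.** *Let $k\ge2$, let $K$ be the function field of a complex curve, and let $\alpha\in\mathbb P^k(K)$ be a nonconstant point whose image is an admissible curve. If $f$ is not postcritically finite, then $\bigcup_nK(f^{-n}(\alpha))$ is ramified over infinitely many places of $K$.*

The difficulty in Theorem B is that all the intersection multiplicity might be concentrated at a few points of very high tangency. Convergence of currents does not exclude this. We attach a measure on valuations to each intersection, and compare $J$ different iterates at once. A locus of codimension $q+1$ allows an auxiliary divisor of relative multiplicity $J^{-1/(q+1)}$ at all $J$ times. On the other hand, we show that the intersection mass cannot support multiplicities much larger than $J^{-1/q}$. After lifting $V$ by its Gauss map, tangency becomes a condition of codimension $q+1$, except along certain components that carry no mass.

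Auxiliary divisors of this sort are familiar from bounds for generalized greatest common divisors; see [Ma] for the dynamical setting. Treating tangency as a condition of higher codimension in a jet space is an idea from Nevanlinna theory [Ya]. The vanishing statement in §7 is in the spirit of Bott's vanishing theorem for foliations.

In §2 we recall results of Gignac on measures in the Zariski topology, and introduce limits of Gauss lifts. The measures on valuations are defined in §3. In §4 we locate their limits, using the pluripotential theory of Boucksom and Jonsson. The main inequality is proved in §5, and is applied in §6 to loci of codimension greater than $q$. The degenerate components are treated in §7 and the tangencies in §8. Finally, §9 contains the proofs of Theorems A, B and C.

## 2. Preimages and Gauss lifts

We write $X=\mathbb P^k$ and $L=\mathcal O(1)$, and fix a homogeneous lift $F$ of $f$. Varieties are regarded as schemes. The map $f$ permutes the exceptional subvarieties, and the components of a proper totally invariant closed set are exceptional. In particular, preimages of admissible sets are admissible.

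For $x\in X$, let $f^*\delta_x$ be the sum of the Dirac masses at the preimages of $x$, weighted by multiplicity as in [G2, §3]. Suppose $x$ is the generic point of a subvariety $W$ of codimension $q$, and $f^{j*}[W]=\sum m_a[W_a]$. By the projection formula, the probability measure $d^{-kj}f^{j*}\delta_x$ gives the generic point of $W_a$ the mass $m_a\deg W_a/(d^{qj}\deg W)$.

**Theorem 2.1** ([G1]; [G2, Theorems 3.1 and 5.1, Corollary 5.3]).

1. *Every Borel probability measure on a variety with its Zariski topology is a countable convex combination of Dirac masses.*
2. *Let $x\in X$, and let $B$ be a closed set containing no component of the smallest totally invariant closed set through $x$. Then $d^{-kj}(f^{j*}\delta_x)(B)\to0$.*

**Lemma 2.2.** *Let $W$ be a subvariety of codimension $q$ lying in no exceptional subvariety, and write $f^{j*}[W]=\sum m_a[W_a]$. Then $d^{-qj}\sum m_a\theta(W_a)\deg W_a\to\deg W$ as $j\to\infty$.*

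*Proof.* Consider the random backward orbit $x_0,x_1,\dots$ of the generic point of $W$, with transition measures $d^{-k}f^*\delta_x$. The expression in the lemma, divided by $\deg W$, is the probability that no $x_i$ with $i>j$ is critical. So we must show that almost surely only finitely many $x_i$ are critical.

Let $v_{-i}(z)$ be the largest multiplicity of a component of $f^{i*}[\overline{\{z\}}]$. By a theorem of Dinh, $v_-=\lim v_{-i}^{1/i}$ exists and is upper semicontinuous; see [Di] and [G2, Theorem 4.6]. Thus $\{v_-\ge\sqrt d\}$ is a proper closed set. By Theorem 2.1(2), almost surely some $x_j$ lies outside it.

Let $z$ be a point outside this set. The residue degrees of the points of $f^{-i}(z)$ on the critical hypersurface add up to $O(d^{(k-1)i})$, by [G2, Proposition 4.4]. Hence $d^{-ki}f^{i*}\delta_z$ gives that hypersurface mass $O(d^{-i/2})$. The Borel–Cantelli lemma finishes the proof. $\square$

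From now until the end of §8, $V$ is a subvariety with dense orbit, of dimension $q$ with $1\le q\le k-1$. Fix a resolution $\widetilde V\to V$ and let $H$ be the pull-back of $L$ to $\widetilde V$. Let $g_n\colon\widetilde V\to X$ be induced by $f^n$, so that $g_n^*L=d^nH$.

We also fix an invariant mean $\mathbf m$ on $\mathbb N$, viewed as a shift-invariant Radon probability measure on the space $\beta\mathbb N$ of ultrafilters. A bounded sequence extends continuously to $\beta\mathbb N$ by $a(\omega)=\lim_\omega a_n$. If $a\ge0$ and $\mathbf m(a)=0$, then $a(\omega)=0$ for every $\omega\in\operatorname{supp}\mathbf m$. Recall that a set has Banach density zero exactly when every invariant mean vanishes on it.

Let $\mathrm{Gr}\to X$ be the Grassmann bundle of $q$-planes in $T_X$. The differential of $f$ induces a rational self-map $Df$ of $\mathrm{Gr}$. Let $\gamma_n\colon\widetilde V\dashrightarrow\mathrm{Gr}$ be the Gauss lift, sending $y$ to the image of $dg_n(y)$. Let $Y_\omega$ be the smallest closed set containing $\gamma_n(\widetilde V)$ for $\omega$-almost all $n$. It is irreducible.

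**Lemma 2.3.** *For $\mathbf m$-almost every $\omega$, the variety $Y_\omega$ dominates $X$ and is periodic under $Df$. In particular, $\mathbf m\{n:f^n(V)\subseteq B\}=0$ for every proper closed set $B$.*

*Proof.* For $B'\subseteq\mathrm{Gr}$ closed, the set $\{\omega:Y_\omega\subseteq B'\}$ is open and closed. The law of the generic point of $Y_\omega$ is therefore a Borel measure, and it is atomic by Theorem 2.1(1). Its projection to $X$ is $f$-invariant, so the atoms of the projection are periodic. No $f^n(V)$ lies in a proper periodic subvariety, so the only such atom is the generic point of $X$.

Thus $Y_\omega$ dominates $X$ almost surely, and then $Y_{\omega+1}=Df(Y_\omega)$. The law of $Y_\omega$ is now an atomic $Df$-invariant probability measure, so its atoms are periodic. $\square$

**Definition 2.4.** An ultrafilter $\omega\in\operatorname{supp}\mathbf m$ is *typical* if $Y_\omega$ dominates $X$ and is periodic. A *model* is a smooth projective variety $Y$ with a birational morphism to $Y_\omega$. We write $p\colon Y\to X$ for the projection, and again $L$ for $p^*L$.

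For $\omega$-almost all $n$, the map $\gamma_n$ lifts to a given model $Y$, and its image is not contained in any prescribed proper closed subset. In affine coordinates, the Plücker coordinates of $\gamma_n$ are the entries of $F^n\wedge\partial_1F^n\wedge\dots\wedge\partial_qF^n$, for fixed derivations $\partial_i$ of $\mathbb C(V)$. Hence, in any fixed projective embedding of $Y$, the map $\gamma_n$ is given by sections of $Cd^nH$ with $C$ independent of $n$. The limit
$$R=\lim_\omega d^{-qn}\gamma_{n*}[\widetilde V]\in H_{2q}(Y,\mathbb R)$$
therefore exists. It is compatible with push-forward between models, and $R\cdot L^q=\deg V$.

## 3. Valuations attached to an intersection

In this section we record the intersection of $f^n(V)$ with a subscheme as a measure on valuations. Let $\mathfrak a$ be a nonzero ideal sheaf on $X$ such that $\mathfrak a(e)$ is globally generated. Suppose $g_n^*\mathfrak a\neq0$. Choose a smooth birational model $V'\to\widetilde V$ on which this ideal becomes $\mathcal O(-E)$. Then $A=ed^nH-E$ is nef.

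**Definition 3.1.** For each component $G$ of $E$, put $w_G=d^n\operatorname{ord}_G/\operatorname{ord}_G(E)$. We set
$$\rho_n=d^{-qn}\sum_G\operatorname{ord}_G(E)\,\big(G\cdot(d^nH+A)^{q-1}\big)\,\delta_{w_G}.$$
If $g_n^*\mathfrak a=0$, we set $\rho_n=0$.

This measure does not depend on $V'$. Its total mass $|\rho_n|$ is bounded independently of $n$. Intersecting the divisor of a section with the nef class $(d^nH+A)^{q-1}$ gives
$$\int w(u)\,d\rho_n(w)\le Cm\qquad\text{for all nonzero }u\in H^0(\widetilde V,mH),\tag{3.1}$$
where $C=(e+1)^{q-1}\deg V$.

For a valuation $w$ on $\mathbb C(V)$, we write $w^{(n)}=d^{-n}g_{n*}w$, a semivaluation on $X$. We use the same symbol for $d^{-n}\gamma_{n*}w$ on a model. Thus $w^{(n)}(f^{j*}\mathfrak a)=d^j$ for $w\in\operatorname{supp}\rho_{n+j}$.

Now let $\omega$ be typical, and let $Y$ be a model on which $f^{j*}\mathfrak a$ becomes $\mathcal O(-E)$. Put $A=ed^jL-E$. For an effective divisor $G$ supported in $E$, the projection formula gives
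$$\lim_\omega\int d^{-j}w^{(n)}(G)\,d\rho_{n+j}(w)=d^{-qj}\,R\cdot G\cdot(d^jL+A)^{q-1}.\tag{3.2}$$

The mass of a set of valuations bounds from below the number of conditions it imposes.

**Lemma 3.2.** *Let $\mathcal P\subseteq\operatorname{supp}\rho_n$ and $0<x\le1/(2e+2)$. As $m\to\infty$ through even integers, the sections $u$ with $w(u)\ge xm$ for all $w\in\mathcal P$ form a subspace of $H^0(\widetilde V,\frac m2H)$ of codimension at least $(x^q\rho_n(\mathcal P)+o(1))\,m^q/q!$.*

*Proof.* Let $E'$ be the part of $d^{-n}E$ corresponding to $\mathcal P$. We must show that $\operatorname{vol}(H/2)-\operatorname{vol}(H/2-xE')\ge x^q\rho_n(\mathcal P)$.

For $0<t<x$, put $M_t=H/2-td^{-n}E$. The class $M_t-t(H+d^{-n}A)$ is a nonnegative multiple of $H$, so $M_t$ is big and nef. By [BFJ, Theorems A and B], the volume is $C^1$ on the big cone, and its derivative in the direction of a prime divisor $G$ is $q$ times the restricted volume $\operatorname{vol}_{V'|G}$.

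Let $G$ be a component of $E'$. The difference $(H/2-tE')-M_t$ is effective and does not contain $G$. Hence
$$\operatorname{vol}_{V'|G}(H/2-tE')\ge M_t^{q-1}\cdot G\ge t^{q-1}(H+d^{-n}A)^{q-1}\cdot G.$$
It follows that $-\frac{d}{dt}\operatorname{vol}(H/2-tE')\ge qt^{q-1}\rho_n(\mathcal P)$. Integrating in $t$ proves the lemma. $\square$

Suppose finally that $\mathfrak a$ is generated by $q$ forms of degree $e$. Near the center of $w\in\operatorname{supp}\rho_n$ on $\widetilde V$, let $p_1,\dots,p_q$ be their pull-backs in a local trivialization, and let $\mathrm{Jac}_n$ be their Jacobian determinant. We call $w$ *tangential* if $w(\mathrm{Jac}_n)>0$.

If $w$ is not tangential, its center is a point at which the $p_i$ are local coordinates. We call such a point *transverse*. Each transverse point carries exactly one valuation of $\operatorname{supp}\rho_n$, and that valuation has mass $d^{-qn}$.

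**Lemma 3.3.** *If $w\in\operatorname{supp}\rho_n$ is tangential, then $w(\mathrm{Jac}_n)\ge d^n/2$.*

*Proof.* Let $w=w_G$. Put $r=\operatorname{ord}_GE$ and $b=\operatorname{ord}_G\mathrm{Jac}_n\ge1$; we may assume that $b$ is finite. Let $y(t)$ be the image in $\widetilde V$ of a disc transverse to $G$ at a general point. Each $(p_i\circ y)'$ has order at least $r-1$, so Cramer's rule gives $b+\operatorname{ord}y'\ge r-1$. Differentiating $\mathrm{Jac}_n\circ y$ gives $b-1\ge\operatorname{ord}y'$. Thus $2b\ge r$. $\square$

## 4. Invariant measures of finite energy

Let $X^{\rm an}$ be the Berkovich analytification of $X$ for the trivial absolute value. It is the compact space of semivaluations on $X$. Define $T\colon X^{\rm an}\to X^{\rm an}$ by $Tv(s)=d^{-1}v(s\circ F)$. Then $w^{(n+1)}=Tw^{(n)}$. The aim of this section is to locate the centers of $w^{(n)}$, for $w\in\operatorname{supp}\rho_{n+j}$ and $j$ large.

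We use the following from [BJ]. A *Fubini–Study function* has the form $\varphi(v)=m^{-1}\max_i(\lambda_i-v(s_i))$, where the $s_i$ are forms of degree $m$ without common zero and $\lambda_i\in\mathbb Q$. It has an energy $\mathrm E(\varphi)\le\sup\varphi$ and a Monge–Ampère probability measure $\mathrm{MA}(\varphi)$. Let $\nu$ be a Radon probability measure for which $\mathrm E(\varphi)-\int\varphi\,d\nu$ is bounded above. Then $\mathrm{MA}(\varphi_i)\to\nu$ weakly for every sequence $\varphi_i$ maximizing this quantity [BJ, §9].

**Proposition 4.1.** *Let $\nu$ be a $T$-invariant Radon probability measure such that $\int v(s)\,d\nu\le C\deg s$ for all nonzero forms $s$. Then the center of $\nu$-almost every $v$ is the generic point of $X$ or of an exceptional subvariety.*

*Proof.* Choosing $i$ with $\lambda_i$ maximal, we see that $\int\varphi\,d\nu\ge\sup\varphi-C$ for every Fubini–Study function. So the quantity above is bounded.

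The functions $\psi=d^{-1}\varphi\circ f$ and $\varphi\circ T$ are again Fubini–Study. Apply the projection formula to the normalization in $f$ of the test configuration defining $\varphi$. This gives $\mathrm E(\psi)=d^{-1}\mathrm E(\varphi)$ and $\mathrm{MA}(\psi)=d^{-k}f^*\mathrm{MA}(\varphi)$. Here $f^*$ is the weakly continuous pull-back of Radon measures, weighted by local degrees [G2, §6].

Next, $\varphi\circ T(v)=d\,\psi(v/d)$. This rescaling multiplies the energy by $d$, and pushes the Monge–Ampère measure forward under $h(v)=d\cdot v$. Therefore
$$\mathrm E(\varphi\circ T)=\mathrm E(\varphi),\qquad \mathrm{MA}(\varphi\circ T)=d^{-k}h_*f^*\mathrm{MA}(\varphi).$$
Since $\nu$ is invariant, $\varphi_i\circ T$ is a maximizing sequence whenever $\varphi_i$ is. Passing to the limit, we get $\nu=d^{-k}h_*f^*\nu$.

Let $\bar\nu$ be the image of $\nu$ under the center map. Scaling preserves centers, and the center map commutes with pull-back of measures [G2, Proposition 8.2]. So $f^*\bar\nu=d^k\bar\nu$. The measure $\bar\nu$ is atomic and $f$-invariant, so its atoms are periodic. Every preimage of an atom is an atom, and is thus periodic as well. Each atom therefore has a single preimage, and its closure is totally invariant under an iterate of $f$. $\square$

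**Corollary 4.2.** *Suppose the zero set of $\mathfrak a$ meets no exceptional subvariety of codimension at least $2$. Let $s$ be a nonzero form vanishing identically on no exceptional hypersurface, and let $a,\eta>0$. Then there are arbitrarily large $j$ for which the sequence $n\mapsto\rho_{n+j}\{w:w^{(n)}(s)\ge a\}$ has mean at most $\eta$.*

*Proof.* Define Radon measures on $X^{\rm an}$ by
$$\int\chi\,d\nu_j=\mathbf m\Big(n\mapsto\int\chi(w^{(n)})\,d\rho_{n+j}\Big),\qquad\int\chi\,d\nu=\mathbf m\Big(j\mapsto\int\chi\,d\nu_j\Big)$$
for continuous $\chi$. Then $T_*\nu_{j+1}=\nu_j$, so $\nu$ is $T$-invariant. We may assume $\nu\ne0$. By (3.1) and Lemma 2.3, applied to truncations of $v\mapsto v(s')$, we have $\int v(s')\,d\nu\le C\deg s'$ for every nonzero form $s'$. So Proposition 4.1 applies to the normalization of $\nu$.

Let $\mathfrak b$ be the ideal of an exceptional subvariety of codimension at least $2$. The continuous function $\min(1,v(\mathfrak b))$ vanishes at $w^{(n)}$ for every $w\in\operatorname{supp}\rho_{n+j}$, so its $\nu$-integral is zero. Hence $\nu$-almost every center is the generic point of $X$ or of an exceptional hypersurface. It follows that $\int\min(1,v(s))\,d\nu=0$. Thus $\liminf_j\int\min(1,v(s))\,d\nu_j=0$, which gives the corollary. $\square$

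## 5. A sieve inequality

We now improve (3.1) by averaging over several times. We first need a supply of auxiliary forms.

**Lemma 5.1.** *Let $\mathfrak b_j$, for $j\ge0$, be one of the following sequences of ideals.*

1. *The homogeneous ideals $(P_1\circ F^j,\dots,P_\ell\circ F^j)$, where $P_1,\dots,P_\ell$ define a complete intersection of codimension $\ell$ in $X$.*
2. *The ideal sheaves of reduced subschemes of a fixed $\mathbb P^M$, each empty or of pure codimension $\ell$, and of degree $O(d^{\ell j})$.*

*There is $c_1>0$ with the following property. If $\Lambda$ is a set of at most $J$ indices and $0<\kappa\le c_1J^{-1/\ell}$, then for all large $m$ some nonzero form of degree $m$ lies in $\mathfrak b_j^{\lceil\kappa md^{-j}\rceil}$ for every $j\in\Lambda$.*

*Proof.* Put $M=k$ in case (1), and let $a=\lceil\kappa md^{-j}\rceil$. It suffices to show that each $j$ imposes at most $C\kappa^\ell m^M$ linear conditions for large $m$, with $C$ independent of $j$ and $\kappa$.

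In case (1), the quotient by $\mathfrak b_j^a$ is filtered by $\binom{a+\ell-1}{\ell}$ shifted copies of the quotient by $\mathfrak b_j$. The latter has Hilbert function at most $Cd^{\ell j}\binom{m+k-\ell}{k-\ell}$.

In case (2), by [ELS] it is enough that the form vanish to order $\ell a$ at the generic points of the subscheme. For this it is enough that its derivatives of order less than $\ell a$, in $\ell$ general constant directions of an affine chart, vanish on the subscheme. By [Ch], a reduced equidimensional subscheme of degree $D$ has Hilbert function at most $D\binom{m+M-\ell}{M-\ell}$.

In both cases the required bound follows. $\square$

By an *admissible complete intersection* we mean a subscheme of codimension $q$ with admissible support, defined by forms $P_1,\dots,P_q$ of equal degree.

**Proposition 5.2.** *Suppose $\mathfrak a$ contains the ideal of an admissible complete intersection. There is a constant $C$ such that, for each $J\ge1$, there are a set $\Lambda_J$ of $J$ integers, all at least $J$, and a bounded sequence $r_J(n)\ge0$ with $\mathbf m(r_J)\le1/J$, having the following property. For every $n$, every $a>0$, and every nonzero $u\in H^0(\widetilde V,m'H)$ with $m'\ge1$,*
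$$\frac1J\sum_{j\in\Lambda_J}\rho_{n+j}\{w:w(u)\ge am'\}\le\frac{C}{aJ^{1/q}}+r_J(n).$$

*Proof.* Put $\varepsilon=cJ^{-1/q}$, where $2c\le c_1$ and $c\le1/(e+1)$. We choose forms $s_i$ of degree $m_i$ and integers $j_i$, for $1\le i\le J$, inductively.

Let $s_1$ be a general linear form. For $i>1$, Lemma 5.1(1) gives a form of large degree $m$ lying in $(P_1\circ F^{j_l},\dots,P_q\circ F^{j_l})^{\lceil2\varepsilon md^{-j_l}\rceil}$ for all $l<i$. These ideals are unmixed, and none of their components lies in an exceptional hypersurface. We may therefore divide out all factors defining exceptional hypersurfaces without leaving the ideals. Call the result $s_i$. For all $n$ we have
$$w^{(n)}(s_i)\ge2\varepsilon m_i\qquad\text{for }w\in\operatorname{supp}\rho_{n+j_l},\ l<i.\tag{5.1}$$
By Corollary 4.2, we can choose $j_i\ge J$, larger than the previous indices, such that the sequence $\rho_{n+j_i}\{w^{(n)}(s_i)\ge\varepsilon m_i\}$ has mean at most $1/J$. Let $r_J$ be the average of these $J$ sequences, and let $\Lambda_J=\{j_1,\dots,j_J\}$.

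Fix $n$, $u$ and $a$, and put $t=\varepsilon/a$. The masses are bounded, so we may assume $t<1$. Set
$$\mathcal P_i=\{w\in\operatorname{supp}\rho_{n+j_i}:w(u)\ge am',\ w^{(n)}(s_i)<\varepsilon m_i\}.$$
For $m$ large and divisible, let $\mathcal S_i\subseteq H^0(\widetilde V,mH)$ consist of the sections on which every $w\in\mathcal P_1\cup\dots\cup\mathcal P_i$ is at least $\varepsilon m$. Let $\mathcal S_0$ be the whole space.

Suppose $\mathcal P_i\ne\varnothing$. Then $u_i=(g_n^*s_i)^{m/(2m_id^n)}$ is a nonzero section of $\frac m2H$. By (5.1), multiplication by $u_i$ maps $H^0(\widetilde V,\frac m2H)$ into $\mathcal S_{i-1}$. For $w\in\mathcal P_i$ we have $w(u_i)<\varepsilon m/2$. So a section which is mapped into $\mathcal S_i$ must have $w\ge\varepsilon m/2$ for all $w\in\mathcal P_i$. Lemma 3.2 now gives
$$\dim\mathcal S_{i-1}/\mathcal S_i\ge\big((\varepsilon/2)^q\rho_{n+j_i}(\mathcal P_i)+o(1)\big)m^q/q!.$$

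On the other hand, $\mathcal S_J$ contains every section divisible by $u^{\lceil tm/m'\rceil}$. Its codimension is thus at most $\big((1-(1-t)^q)\deg V+o(1)\big)m^q/q!$. Summing over $i$, we find
$$(\varepsilon/2)^q\sum_i\rho_{n+j_i}(\mathcal P_i)\le qt\deg V.$$
Since $J\varepsilon^q=c^q$, the proposition follows. $\square$

## 6. Intersections in large codimension

Call a closed set *thin* if it has codimension greater than $q$ and lies in an admissible complete intersection. We show that the classes $R$ do not see thin sets.

**Proposition 6.1.** *Let $Z$ be thin, $\omega$ typical, and $Y$ a model. If $\zeta\in H^{2q}(Y,\mathbb C)$ restricts to zero on $Y\smallsetminus p^{-1}(Z)$, then $R\cdot\zeta=0$.*

*Proof.* Let $P_1,\dots,P_q$ define an admissible complete intersection containing $Z$. Choose a form $Q$ vanishing on $Z$ but on no component of this complete intersection. Take $\mathfrak a=(P_1,\dots,P_q,Q)$.

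Apply Lemma 5.1(1) with $\ell=q+1$, $\Lambda=\Lambda_J$ and $\kappa=c_1J^{-1/(q+1)}$, and let $s$ be the resulting form, of degree $m$. Then $w(g_n^*s)\ge\kappa md^n$ for all $w\in\operatorname{supp}\rho_{n+j}$ and $j\in\Lambda_J$. By Lemma 2.3, the section $g_n^*s$ is nonzero for $n$ outside a set of mean zero. Proposition 5.2 therefore gives
$$\mathbf m(|\rho_n|)\le CJ^{\frac1{q+1}-\frac1q}+J^{-1}.$$
Letting $J\to\infty$, we get $\mathbf m(|\rho_n|)=0$, and hence $\lim_\omega|\rho_n|=0$.

Passing to a higher model, assume that $\mathfrak a$ becomes $\mathcal O(-E)$ on $Y$, where $E$ has smooth components $E_l$. Put $M=(e+1)L-E$, so that $M-L$ is nef. By (3.2), $R\cdot E\cdot M^{q-1}=0$. Choose an ample class $H_Y$ with $H_Y-L$ nef. We claim that
$$R\cdot E\cdot H_Y^i\cdot\Theta=0$$
whenever $\Theta$ is a product of $q-1-i$ factors taken from $\{L,M\}$.

For $i=0$ this follows from positivity, since $R\cdot E$ is a limit of effective cycles. Assume the claim for some $i\le q-2$, and let $\Theta$ be a product of $q-2-i$ such factors. Consider the bilinear form $\langle x,y\rangle=R\cdot x\cdot y\cdot H_Y^i\cdot\Theta$ on divisor classes. It has at most one positive eigenvalue, by the Hodge index theorem on the varieties $V'$ and passage to the limit. We have $\langle L,L\rangle\ge\deg V>0$ and $\langle E,L\rangle=\langle E,M\rangle=0$. It follows that $\langle E,E\rangle=0$. An isotropic vector orthogonal to $L$ lies in the kernel of such a form. Thus $\langle E,H_Y\rangle=0$, proving the claim.

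In particular, the effective $(q-1)$-cycles $d^{-qn}\gamma_{n*}\gamma_n^*E_l$ on $E_l$ have degrees tending to $0$ along $\omega$. So their homology classes in $E_l$ tend to $0$. By [De, Corollaire 8.2.8], a class which vanishes off $E$ is a sum of Gysin images of classes on the $E_l$. Hence $R\cdot\zeta=0$. $\square$

For the rest of §§6–8, fix an admissible complete intersection $W_0$, defined by forms $P_1,\dots,P_q$ of degree $e$. Let $\mathfrak a$ be its ideal. Let $W_j=f^{-j}(W_0)$ be the preimage scheme, with ideal $\mathfrak a_j=f^{j*}\mathfrak a$. It is again an admissible complete intersection.

**Corollary 6.2.** *Let $\omega$ be typical and $j\ge0$.*

1. *We have $\lim_\omega|\rho_{n+j}|=e^q\deg V$.*
2. *If the form $h$ vanishes on no component of $W_j$, then $\lim_\omega\rho_{n+j}\{w:w^{(n)}(h)\ge a\}=0$ for every $a>0$.*

*Proof.* Use the notation of (3.2). If $G$ is supported in $E$, then any product containing both $G$ and $L$ is supported over a general hyperplane section of $W_j$. This set is thin, so the product pairs to zero with $R$.

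The linear system $A$ is generated by $q$ sections, so $A^q=0$. Therefore
$$R\cdot E\cdot(d^jL+A)^{q-1}=R\cdot E\cdot A^{q-1}=R\cdot\big((ed^jL)^q-A^q\big)=e^qd^{qj}\deg V.$$
This proves (1). For (2), pass to a model on which the ideal $\mathfrak a_j+(h)$ defines a divisor $G$. This divisor lies over a thin set, and $w^{(n)}(G)=\min(d^j,w^{(n)}(h))$. Now apply (3.2) and Proposition 6.1. $\square$

## 7. Degenerate components

Fix a typical $\omega$. Over some branches of $W_j$, all the planes parametrized by $Y_\omega$ may fail to be transverse to $W_j$. The purpose of this section is to show that such branches carry no intersection mass.

Let $\pi\colon\widehat X\to X$ be the normalization of $X$ in the algebraic closure of $\mathbb C(X)$ in $\mathbb C(Y_\omega)$. Choose a resolution $\sigma\colon X'\to\widehat X$ and a model $Y$ with a morphism $\psi\colon Y\to X'$. Let $\mathcal T\subseteq p^*T_X$ be the tautological subbundle of rank $q$. There is a dense open set $U_0\subseteq X$ over which the following hold:

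- $\pi$ is étale and $\sigma$ is an isomorphism;
- $\psi$ is smooth with connected fibers;
- the $q$-covectors at a point $z$ that vanish on all the planes $\mathcal T_y$, $y\in\psi^{-1}(z)$, form a subbundle of $\Omega^q$ as $z$ varies.

We work in the analytic topology. Let $\Omega^{[i]}$ be the sheaf on $\widehat X$ of holomorphic $i$-forms on the regular locus. Let $\mathcal B\subseteq\Omega^{[q]}$ consist of the forms that lie in the above subbundle over $U_0$.

The space $\widehat X$ may be singular, and $\mathcal B$ need not be a subbundle. The dynamics lets us repair both defects by local finite covers.

**Lemma 7.1.** *Let $z\in\widehat X$ be a closed point such that $\pi(z)$ lies in no exceptional subvariety of codimension at least $2$. Then there are a neighborhood $N$ of $z$, a finite surjective holomorphic map $\varpi\colon\widetilde N\to N$ from a connected manifold, and a subbundle $\widetilde{\mathcal B}\subseteq\Omega^q_{\widetilde N}$ which agrees with $\varpi^*\mathcal B$ on a dense open set.*

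*Proof.* Replace $f$ by an iterate, so that $Df$ preserves $Y_\omega$. It then induces a rational self-map $\hat f$ of $\widehat X$ with $\pi\hat f=f\pi$. Since $\widehat X$ is normal and $\pi$ is finite, $\hat f$ is a finite morphism, of degree $d^k$. Invariance of $Y_\omega$ gives $\hat f^*\mathcal B\subseteq\mathcal B$ generically, and equality follows by comparing ranks.

Outside an algebraic set $B$ of codimension at least $2$, the variety $\widehat X$ is smooth and the saturated sheaf $\mathcal B$ is a subbundle. Suppose that $\hat f^{-i}(z)\subseteq B$ for all $i$. Comparing local degrees in $\pi\hat f^i=f^i\pi$, we get
$$d^{ki}\le\deg\pi\cdot(f^{i*}\delta_{\pi(z)})(\pi(B)).$$
The components of the smallest totally invariant closed set through $\pi(z)$ have codimension at most $1$, so this contradicts Theorem 2.1(2). Hence some $z'\in\hat f^{-i}(z)$ lies outside $B$. Take for $\varpi$ the restriction of $\hat f^i$ to a suitable neighborhood of $z'$. $\square$

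Call a component of $W_j$ *good* if it has multiplicity one and meets $U_0$. Choose a thin set $Z_j\subseteq W_j$ such that, away from $Z_j$, the good components lie in $U_0$ and the scheme $W_j$ is smooth along them.

Let $\widehat W$ be a component of the preimage in $\widehat X$ of a good component. Let $\Sigma(\widehat W)\subseteq Y$ be the closure of the preimage of $\widehat W\cap\pi^{-1}(U_0)$. It is irreducible of codimension $q$. On $\Sigma(\widehat W)$, the determinant of the differentials $d(P_i\circ F^j)$ restricted to $\mathcal T$ is a section $\lambda_j$ of $\det\mathcal T^\vee\otimes L^{qed^j}$. We call $\widehat W$ *degenerate* if $\lambda_j$ vanishes identically on $\Sigma(\widehat W)$.

**Proposition 7.2.** *If $\widehat W$ is degenerate, then $R\cdot[\Sigma(\widehat W)]=0$.*

*Proof.* Put $Z=\widehat W\cap\pi^{-1}(Z_j)$. Since $W_j$ is admissible, Lemma 7.1 applies at every point of $\widehat W$. Let $\mathcal F$ be $\mathcal B$ or one of the $\Omega^{[i]}$. Pull-back and normalized trace exhibit $\mathcal F$, near each such point, as a direct summand of the push-forward under $\varpi$ of a locally free sheaf.

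On a manifold, the local cohomology of a locally free sheaf with supports in an analytic set of codimension $c$ vanishes in degrees less than $c$ [Sc]. Hence
$$\mathcal H^i_{\widehat W}(\mathcal F)=0\quad(i<q),\qquad\mathcal H^i_Z(\mathcal F)=0\quad(i\le q).\tag{7.1}$$
The groups $H^q_{\widehat W}(\,\cdot\,,\mathcal F)$ therefore form a sheaf, whose sections are determined by their restrictions to the complement of $Z$.

Recall that a cycle of codimension $q$ in a manifold has a fundamental class in the local cohomology $H^q(\Omega^q)$ with supports in the cycle [Ba]. For a complete intersection with equations $p_1,\dots,p_q$, this class is a fixed constant times the symbol $[dp_1\wedge\dots\wedge dp_q/p_1\cdots p_q]$. It is closed under $d$ and represents the topological class.

Let $c_0$ be the fundamental class of $\widehat W\smallsetminus Z$. By degeneracy, $dp_1\wedge\dots\wedge dp_q$ lies in $\mathcal B+(p_1,\dots,p_q)\Omega^q$ along $\widehat W\smallsetminus Z$. So $c_0$ has zero image in the local cohomology of $\Omega^q/\mathcal B$, and it comes from a unique class with coefficients in $\mathcal B$.

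We next extend this class across $Z$. On a cover $\widetilde N$, the cycle $\varpi^*(\widehat W\smallsetminus Z)$ extends to a cycle on all of $\widetilde N$. The fundamental class of this extension maps to zero in the local cohomology of $\Omega^q/\widetilde{\mathcal B}$ away from $\varpi^{-1}(Z)$. As this quotient is locally free, the image is zero everywhere. The class thus has coefficients in $\widetilde{\mathcal B}$, and its normalized trace extends $c_0$ to $N$. By (7.1), these local extensions glue to a class $c\in H^q_{\widehat W}(\widehat X,\mathcal B)$, and $dc=0$ in $H^q_{\widehat W}(\widehat X,\Omega^{[q+1]})$.

Let $\mathcal C$ be the complex $\mathcal B\to\Omega^{[q+1]}\to\cdots$, beginning in degree $q$. By (7.1) and the hypercohomology spectral sequence, $c$ defines a class in $\mathbb H^{2q}_{\widehat W}(\mathcal C)$.

Near $\widehat W$, sections of $\Omega^{[i]}$ pull back to holomorphic forms on $X'$. Indeed, they become holomorphic on $\widetilde N$, hence on a resolution of the main component of $\widetilde N\times_NX'$, and one can take the trace from there. So we have a map $\mathcal C\to\sigma_*\Omega^\bullet_{X'}$ near $\widehat W$. The image of $c$ is a topological class supported on $\sigma^{-1}(\widehat W)$, and it gives a class $\zeta\in H^{2q}(X',\mathbb C)$. By construction, $\psi^*\zeta-[\Sigma(\widehat W)]$ vanishes on $Y\smallsetminus p^{-1}(Z_j)$. Proposition 6.1 gives $R\cdot[\Sigma(\widehat W)]=R\cdot\psi^*\zeta$.

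For $\omega$-almost all $n$, the image $f^n(V)$ meets $U_0$. For such $n$, resolve $\gamma_n$ to a morphism $V'\to Y$. Sections of $\mathcal B$ pull back to zero on $V'$, because the tangent planes of $f^n(V)$ are among the $\mathcal T_y$. Forms of degree greater than $q$ also pull back to zero. The induced map from $\mathcal C$ to the direct image of the de Rham complex of $V'$ is thus zero, and $\int_{V'}\gamma_n^*\psi^*\zeta=0$. We conclude that $R\cdot\psi^*\zeta=0$. $\square$

## 8. The mass of the tangencies

We can now bound the tangential part of $\rho_n$. Assume that $W_0$ is reduced, and write $\theta=\theta(W_0)$. Let $\beta_n$ be the $\rho_n$-mass of the tangential valuations.

**Theorem 8.1.** *We have $\mathbf m(\beta_n)\le(1-\theta)\,e^q\deg V$.*

*Proof.* Fix a typical $\omega$ and a number $0<\eta<1/4$, and keep the notation of §7. Constants may depend on $\omega$, but not on $j$, $J$ or $n$. Choose a very ample divisor $H_Y$ on $Y$ with $H_Y-L$ globally generated, and measure degrees in $Y$ by $H_Y$.

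*Step 1: the tangency locus.* Let $\Sigma_j$ be the reduced union of the $\Sigma(\widehat W)$ for nondegenerate $\widehat W$ over the good components of $W_j$. Let $\mathfrak c_j\subseteq\mathcal O_Y$ be the ideal of the zero scheme of $\lambda_j$ in $\Sigma_j$, and let $\Sigma_j'$ be its reduced support. By Bézout's theorem, $\deg\Sigma_j=O(d^{qj})$. The set $\Sigma'_j$ is empty or of pure codimension $q+1$, and $\deg\Sigma'_j=O(d^{(q+1)j})$.

Over the generic point of a good component, $\Sigma_j$ is a union of connected components of a smooth fiber of $p$. On that fiber, $\lambda_j$ is a section of $\det\mathcal T^\vee$. The degree of its divisor, and hence each multiplicity, is bounded by an integer $b\ge1$ independent of $j$. There is therefore a form $h_j$ on $X$, vanishing on no component of $W_j$, such that
$$h_j\cdot I(\Sigma'_j)^b\subseteq\mathfrak c_j.\tag{8.1}$$

*Step 2: the mass near $\Sigma_j$.* Blow up $\mathfrak a_j$ on $Y$ and resolve the result without modifying its smooth locus. On this model $\mathfrak a_j$ becomes $\mathcal O(-E)$, and we put $A=ed^jL-E$. Let $G(\widehat W)$ be the component of $E$ dominating $\Sigma(\widehat W)$ that is the exceptional divisor of its blow-up away from $Z_j$.

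Away from $p^{-1}(Z_j)$, the normal bundle of $\Sigma(\widehat W)$ is $(L^{ed^j})^{\oplus q}$. There the key formula for blow-ups [Fu, Proposition 6.7] identifies the pull-back of $[\Sigma(\widehat W)]$ with $G(\widehat W)\cdot\sum_iA^i(ed^jL)^{q-1-i}$. Apply Proposition 6.1, and discard the terms containing $L$ as in Corollary 6.2. We obtain
$$R\cdot G(\widehat W)\cdot(d^jL+A)^{q-1}=R\cdot[\Sigma(\widehat W)].$$

If $W'$ is a good component, the classes $[\Sigma(\widehat W)]$ over $W'$ add up to $p^*[W']$ away from $p^{-1}(Z_j)$. So their pairings with $R$ add up to $\deg V\deg W'$. The degenerate ones contribute nothing, by Proposition 7.2. By Theorem 2.1(2), the good components have total degree $(\theta+o(1))e^qd^{qj}$ as $j\to\infty$.

Let $G$ be the sum of the nondegenerate $G(\widehat W)$, and put $\chi(w)=d^{-j}w^{(n)}(G)\in[0,1]$. By (3.2) and Corollary 6.2(1),
$$\lim_\omega\int(1-\chi)\,d\rho_{n+j}=(1-\theta+o(1))\,e^q\deg V.$$
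Since $w^{(n)}(I(\Sigma_j))\ge w^{(n)}(G)$, it follows that
$$w^{(n)}(I(\Sigma_j))\ge\eta d^j\tag{8.2}$$
outside a set whose $\rho_{n+j}$-mass has $\omega$-limit at most $(1-\theta)e^q\deg V/(1-\eta)+o(1)$.

*Step 3: tangential valuations lie near $\Sigma_j'$.* Let $\mathfrak r_n$ be the ideal of $q\times q$ minors of $dg_n$. The bundle $\Omega^q_X(q+1)$ is globally generated and $H$ is big. So there is a nonzero section of $((q+1)d^n+m_0)H$ lying in $\mathfrak r_n$, with $m_0$ independent of $n$. By (3.1) and Corollary 6.2(2), the inequalities
$$w(\mathfrak r_n)\le d^{n+j}/4,\qquad w^{(n)}(h_j)\le\eta d^j/2\tag{8.3}$$
hold outside a set whose $\rho_{n+j}$-mass has $\omega$-limit $O(d^{-j})$.

In local trivializations, the determinant defining $\lambda_j$ is a function $\tilde\lambda_j$ on $Y$, and $\mathfrak c_j=I(\Sigma_j)+(\tilde\lambda_j)$. By the chain rule,
$$w(\mathrm{Jac}_{n+j})=d^nw^{(n)}(\tilde\lambda_j)+w(\mathfrak r_n).$$
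Suppose $w\in\operatorname{supp}\rho_{n+j}$ is tangential and satisfies (8.2) and (8.3). Lemma 3.3 gives $w^{(n)}(\tilde\lambda_j)\ge d^j/4$, so $w^{(n)}(\mathfrak c_j)\ge\eta d^j$. By (8.1),
$$w^{(n)}(I(\Sigma'_j))\ge\eta d^j/(2b).\tag{8.4}$$

*Step 4: the sieve.* Let $M=\dim Y$, and choose a finite morphism $\mu\colon Y\to\mathbb P^M$ with $\mu^*\mathcal O(1)=H_Y$. Apply Lemma 5.1(2) to the sets $\mu(\Sigma_j')$, with $\ell=q+1$, $\Lambda=\Lambda_J$ and $\kappa=c_1J^{-1/(q+1)}$. Let $s$ be the resulting form, of degree $m$.

For $\omega$-almost all $n$, the map $\mu\circ\gamma_n$ is given by sections of $C_0d^nH$, with $C_0$ fixed. Substituting them into $s$ gives a section $u_n$ of $C_0md^nH$, which is nonzero for $\omega$-almost all $n$. If $j\in\Lambda_J$ and $w$ satisfies (8.4), then $w(u_n)\ge\eta\kappa md^n/(2b)$.

Now use Proposition 5.2 with $a=\eta\kappa/(2bC_0)$. Since $aJ^{1/q}\to\infty$ and $\min\Lambda_J\ge J$, we get
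$$\frac1J\sum_{j\in\Lambda_J}\beta(\omega+j)-r_J(\omega)\le\frac{(1-\theta)e^q\deg V}{1-\eta}+o(1)\qquad(J\to\infty).$$
The left side does not depend on $\eta$. Its upper limit is therefore at most $(1-\theta)e^q\deg V$, for $\mathbf m$-almost every $\omega$. It is bounded above uniformly in $J$ and $\omega$, and its integral is at least $\mathbf m(\beta_n)-1/J$. Fatou's lemma completes the proof. $\square$

## 9. Proofs of the main theorems

*Proof of Theorem B.* We begin with upper bounds. Bézout's theorem [Fu, §12.3] gives $N_n\le d^{qn}\deg V\deg W$. Suppose $f^n|_V$ is transverse to $W$ at $y$, and $j\le n$. Then the scheme $f^{-j}(W)$ is smooth at $f^{n-j}(y)$, so this point lies on a component of multiplicity one. Applying Bézout's theorem to these components and letting $j\to\infty$, we obtain
$$\limsup_n d^{-qn}N_n^{\rm tr}\le\theta(W)\deg V\deg W.\tag{9.1}$$
To prove convergence in density, it now suffices to show that both upper bounds are attained in mean, for every invariant mean $\mathbf m$.

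Let $P_1,\dots,P_q$ be general forms of large degree $e$ vanishing on $W$. By Bertini's theorem they define a reduced complete intersection $W_0$ having $W$ as a component. An exceptional subvariety of codimension at least $2$ is disjoint from $W$, so it has dimension less than $q$ and is disjoint from $W_0$. The scheme $W_0$ also meets each exceptional hypersurface properly. Thus $W_0$ is admissible.

Let $t_n$ be the number of transverse points on $\widetilde V$ for the ideal of $W_0$. Since $|\rho_n|=d^{-qn}t_n+\beta_n$, Corollary 6.2(1) and Theorem 8.1 give
$$\mathbf m(d^{-qn}t_n)\ge\theta(W_0)\deg V\deg W_0.$$

A fixed divisor of $\widetilde V$ contains only $O(d^{(q-1)n})$ transverse points, by Bézout's theorem on that divisor. We may therefore discard the points not lying over $U$, and those at which $\widetilde V\to V$ is not an isomorphism. Next choose a form $h$ vanishing on $W\smallsetminus U'$ but on no component of $W_0$. A transverse point mapping into $W\smallsetminus U'$ has $w^{(n)}(h)\ge1$. By Corollary 6.2(2), these points contribute nothing to the mean.

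The number $\theta(W_0)\deg W_0$ is additive over the components of $W_0$, and (9.1) holds for each component. Each component must therefore attain its bound. In particular,
$$\mathbf m(d^{-qn}N_n^{\rm tr})=\theta(W)\deg V\deg W.$$

It remains to treat $N_n$. Write $f^{j*}[W]=\sum m_a[W_a]$. Each $W_a$ is admissible. Apply the result just proved to $W_a$, with an open subset that maps into $U'$ and avoids the other components. A point where $f^n|_V$ is transverse to $W_a$ in this open set has multiplicity $m_a$ in $V\cdot f^{(n+j)*}[W]$. Thus
$$\mathbf m(d^{-qn}N_n)\ge\deg V\cdot d^{-qj}\sum_am_a\theta(W_a)\deg W_a.$$
By Lemma 2.2, the right side tends to $\deg V\deg W$. $\square$

*Proof of Theorem A.* Put $q=\dim V$. The case $q=k$ is trivial. If $q=0$, then $W=X$, and the statement says that a dense orbit meets a proper closed set only at a set of times of Banach density zero. This is known; see [G1] or [BGT].

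Assume $1\le q\le k-1$, and suppose the union lies in a proper closed subset $Z$ of $W$. A general linear section $W'$ of $W$ of dimension $k-q$ is irreducible, admissible, and not contained in $Z$. Apply Theorem B to $W'$ with $U'=W'\smallsetminus Z$. It shows that $f^n(V)$ meets $U'$ for all $n$ outside a set of Banach density zero. Some such $n$ belongs to $S$, a contradiction. $\square$

*Proof of Theorem C.* Let $W$ be the image of $\alpha$. The extension $K/\mathbb C(W)$ is finite, and hence finitely ramified, so we may assume that $K=\mathbb C(W)$. By Lemma 2.2, some component $W'$ of some $f^{-j}(W)$ has $\theta(W')>0$. Since $f$ is not postcritically finite, some component $V$ of the critical hypersurface has an infinite orbit. An infinite union of distinct hypersurfaces is Zariski dense, so $V$ has dense orbit.

Let $B\subset W'$ be any finite set. By Theorem B, there are $n\ge1$ and $y\in V$ such that $f^n(y)$ is a smooth point of $W'$ outside $B$ and $f^n|_V$ is transverse to $W'$ at $y$. Then $f^{-n}(W')$ is a smooth curve at $y$, whose tangent line is the inverse image of $T_{f^n(y)}W'$ under $df^n(y)$. The point $y$ is critical, so this line is the kernel of $df^n(y)$. Hence the component of $f^{-n}(W')$ through $y$ is ramified over $W'$ at $y$.

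The function field of this component is generated over $K$ by a point of $f^{-(n+j)}(\alpha)$. It is ramified over the place of $K$ lying below $f^n(y)$. Since $B$ was arbitrary, infinitely many places ramify. $\square$
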